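\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{prop}

\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
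\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DQ}[1]{\widehat{\D}^{(#1)}_{\X,\Q}}
\newcommand{\Ddag}{\D^{\dagger}_{\X,\Q}}
\newcommand{\un}{\underline{n}}

\begin{document}

\title{Purity and Lagrangianity for arithmetic $\D$-modules\\ without microlocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Caro's theorem that the characteristic variety of a holonomic
arithmetic $\D$-module with Frobenius structure is equidimensional. It consists in applying
one inclusion of supports twice, to the module and to its dual. We then recover the
Lagrangianity of the characteristic variety of a log extendable overconvergent $F$-isocrystal.
\end{abstract}

\tableofcontents

\section*{Introduction}

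Let $\X$ be a smooth formal scheme over a complete discrete valuation ring of mixed
characteristic, with special fiber $X$ of dimension $d$. To a coherent $\DQ{0}$-module, and by
Frobenius descent to a coherent $F$-$\Ddag$-module, Berthelot attaches a closed subset of $T^*X$,
its characteristic variety \cite[5.2]{Be02}. Caro proved that if the sheaves
$\sExt^i(\NN,\DQ{0})$ vanish for $i\neq r$, then the characteristic variety of $\NN$ has pure
codimension $r$. He deduced that it has pure dimension $d$ for a holonomic $F$-$\Ddag$-module,
and that it is Lagrangian for a log extendable overconvergent $F$-isocrystal
\cite[2.9, 2.10, 3.6]{Ca15}. In this paper we reprove these three statements in the same
generality (\ref{purity}, \ref{holonomic} and \ref{lagrangian}).

Caro's proof follows Kashiwara's proof in the analytic case \cite[2.11]{Ka76}, and isolates one
component of the characteristic variety by microlocalization. For this one has to develop
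homological algebra over complete filtered rings, construct $p$-adically completed rings of
microdifferential operators, and check that they are noetherian, are flat, and detect the
characteristic variety. Another approach to statements of this kind goes through Auslander
regularity and Gabber's equidimensionality theorem for pure modules (see
\cite[Appendix IV]{Bj93}, \cite{YZ99}, and \cite[3.3]{AW13} for the dimension theory of
$p$-adically complete algebras). We use neither approach. The only ring we localize at a point
of $T^*X$ is the commutative ring $R$ of symbols. Locally, if $G$ is a graded module attached to
$N$ and $N'$ is the dual of $N$, we show that
\[
\Supp G=\Car(N)\subset\Car(N')\subset\Supp\Ext^r_R(G,R).
\]
At a generic point of its support, $G$ has finite length over a regular local ring, and the
dimension of this ring is then forced to be $r$.

The ingredients are classical; the point of this paper is that they suffice. Lemma
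\ref{malgrange} goes back to Kashiwara and Malgrange (see \cite[D.2.4]{HTT08}). The reduction
of Ext modules to the special fiber is used by Virrion \cite[I.5.8]{Vi00}. Both appear in
\cite{Ca15} over microlocal rings, as does biduality. Comparing the characteristic varieties of
a module and of its dual through biduality is familiar from the complex theory (see
\cite{Ka03}). In the last section we rely, as Caro does, on the comparison theorem of
\cite{CT12}, which is what makes the isocrystal a coherent $\Ddag$-module. We apply his symbol
computation to all the logarithmic derivations at once. This removes the induction on the number
of components of the divisor, and gives holonomicity at the same time.

\section*{Conventions and notation}

We fix a complete discrete valuation ring $\V$ of characteristic $0$, with uniformizer $\pi$ and
perfect residue field $k$ of characteristic $p>0$. Throughout, $\X$ is a smooth formal
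$\V$-scheme and $X$ is its special fiber. For a $\V$-module $M$ we write $M_\Q=M[1/p]$ and
$\overline M=M/\pi M$. Frobenius structures refer to an automorphism $\sigma$ of $\V$ lifting
$x\mapsto x^{p^s}$, for a fixed $s\geq1$. Noetherian means left and right noetherian.

\section{Preliminaries on filtered modules}

\begin{empt}[Good filtrations]\label{good}
Let $B$ be a ring with an exhaustive increasing filtration $(B_n)_{n\in\N}$ such that
$R=\gr B$ is commutative and noetherian. Let $M$ be a left or right $B$-module of finite type.
A compatible exhaustive filtration $(M_n)_{n\in\Z}$ is \emph{good} if $M_n=0$ for $n\ll0$ and
$\gr M$ is of finite type over $R$. Good filtrations exist, and
$\Car(M):=\Supp\gr M\subset\Spec R$ does not depend on the one chosen
\cite[D.1, D.3]{HTT08}. If $M'\subset M$ is a submodule, the induced and quotient filtrations
give an exact sequence $0\to\gr M'\to\gr M\to\gr(M/M')\to0$. They are therefore good, and
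\begin{equation}\label{additive}
\Car(M)=\Car(M')\cup\Car(M/M').
\end{equation}
\end{empt}

\begin{lem}\label{malgrange}
If $M$ has a good filtration, then $\Car(\Ext^i_B(M,B))\subset\Supp\Ext^i_R(\gr M,R)$ for
every $i$.
\end{lem}

\begin{proof}
Lift finitely many homogeneous generators of $\gr M$. This defines a map $L_0\to M$, where
$L_0$ is a finite sum of copies of $B$ with shifted filtrations. By induction on $n$, it sends
$(L_0)_n$ onto $M_n$. Repeating this with the kernel and its induced filtration, we obtain a
free resolution $L_\bullet$ of $M$ such that $\gr L_\bullet$ is a free resolution of $\gr M$.

Filter the complex $(C^\bullet,\delta)=\Hom_B(L_\bullet,B)$ using the opposite shifts, so that
$\gr C^\bullet=\Hom_R(\gr L_\bullet,R)$. For the filtrations induced by $C^i$ we have, inside
$\gr C^i$,
\[
\im(\gr\delta^{i-1})\subset\gr(\im\delta^{i-1})\subset\gr(\Ker\delta^i)\subset\Ker(\gr\delta^i).
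\]
The quotient of the two middle terms is $\gr\Ext^i_B(M,B)$ for a good filtration. It is a
subquotient of the quotient of the two outer terms, which is $\Ext^i_R(\gr M,R)$.
\end{proof}

\begin{lem}\label{koszul}
Let $R$ be a regular commutative noetherian ring, $G$ an $R$-module of finite type, and $\p$
the generic point of an irreducible component of $\Supp G$. If $\p\in\Supp\Ext^i_R(G,R)$, then
$i=\dim R_\p$.
\end{lem}

\begin{proof}
Let $i\neq\dim R_\p$. The Koszul resolution of the residue field $\kappa$ of $R_\p$ shows that
$\Ext^i_{R_\p}(\kappa,R_\p)=0$. Since $G_\p$ has finite length, it follows that
$\Ext^i_R(G,R)_\p=\Ext^i_{R_\p}(G_\p,R_\p)=0$.
\end{proof}

\section{Purity of the characteristic variety}

\begin{empt}[Characteristic variety of level $m$]\label{car}
We recall Berthelot's definition \cite[5.2]{Be02}. It is local, so let $\X$ be affine with
local coordinates $t_1,\dots,t_d$. The ring
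$\widehat D^{(m)}=\Gamma(\X,\widehat\D^{(m)}_\X)$ is noetherian, $\pi$-adically complete and
$\pi$-torsion free. Its reduction $\overline D^{(m)}=\Gamma(X,\D^{(m)}_X)$, filtered by the
order, is as in \ref{good}. Taking global sections is an exact equivalence from coherent left
(resp.\ right) $\DQ{m}$-modules to left (resp.\ right) $\widehat D^{(m)}_\Q$-modules of finite
type \cite[2.2.5, 3.3, 3.4]{Be96}. In particular it carries $\sExt^i(-,\DQ{m})$ to
$\Ext^i(-,\widehat D^{(m)}_\Q)$.

Let $\NN$ be a coherent left or right $\DQ{m}$-module and $N=\Gamma(\X,\NN)$. A \emph{lattice}
of $N$ is a $\widehat D^{(m)}$-submodule $M$ of finite type with $M_\Q=N$. One sets
\[
\Car^{(m)}(\NN)=\Car(N):=\Car(\overline M)\subset\Spec\gr\overline D^{(m)}.
\]
The choice of lattice does not matter. Indeed, after scaling, a second lattice $M'$ satisfies
$\pi^nM\subset M'\subset M$ for some $n$. Then $\overline{M'}$ is a subquotient of
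$M/\pi^{n+1}M$, which is an iterated extension of copies of $\overline M$. So
$\Car(\overline{M'})\subset\Car(\overline M)$ by \eqref{additive}, and equality holds by
symmetry.
\end{empt}

\begin{ntn}\label{level0}
At level $0$ we write $A=\widehat D^{(0)}$, $B=\overline A$ and $R=\gr B$. Then
$\Spec R=T^*X$, so $R$ is regular. The ring $A_\Q$ has finite global dimension
\cite[4.4]{Be00}; this property passes successively from $R$ to $B$, $A$ and $A_\Q$
\cite[7.6.18, 7.3.7, 7.4.3]{MR01}. For a left (resp.\ right) $A_\Q$-module $N$ of finite type
we put $\EE^i(N)=\Ext^i_{A_\Q}(N,A_\Q)$. This is a right (resp.\ left) module of finite type.
\end{ntn}

\begin{prop}\label{key}
Let $N$ be a left or right $A_\Q$-module of finite type, $M$ a lattice of $N$, and
$G=\gr\overline M$ for some good filtration. For every $i$,
\[
\Car(\EE^i(N))\subset\Supp\Ext^i_R(G,R)\subset\Car(N).
\]
\end{prop}

\begin{proof}
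The second inclusion holds because $\Car(N)=\Supp G$. For the first, let $P_\bullet$ be a
resolution of $M$ by free $A$-modules of finite rank, and put $C^\bullet=\Hom_A(P_\bullet,A)$
and $H=H^i(C^\bullet)$. As $M$ has no $\pi$-torsion, $\overline P_\bullet$ is a free resolution
of $\overline M$. Hence the exact sequence
$0\to C^\bullet\xrightarrow{\pi}C^\bullet\to\overline C{}^\bullet\to0$ gives an injection
\[
\overline H\hookrightarrow H^i(\overline C{}^\bullet)=\Ext^i_B(\overline M,B).
\]
The image of $H$ in $H_\Q=\EE^i(N)$ is a lattice. Its reduction is a quotient of $\overline H$,
hence a subquotient of $\Ext^i_B(\overline M,B)$. We conclude by \eqref{additive} and Lemma
\ref{malgrange}.
\end{proof}

\begin{thm}\label{purity}
Let $\X$ be any smooth formal $\V$-scheme, $\NN$ a coherent $\DQ{0}$-module and $r$ an integer.
Suppose that $\sExt^i_{\DQ{0}}(\NN,\DQ{0})=0$ for all $i\neq r$. Then every irreducible
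component of $\Car^{(0)}(\NN)$ has codimension $r$ in $T^*X$.
\end{thm}

\begin{proof}
The assertion is local, so we may use the notation of \ref{level0}. Put $N=\Gamma(\X,\NN)$ and
$N'=\EE^r(N)$, and let $G$ be attached to $N$ as in \ref{key}. Choose a finite resolution
$P_\bullet$ of $N$ by projective $A_\Q$-modules of finite type. By hypothesis, the dual complex
$P_\bullet^\vee$ is isomorphic to $N'[-r]$ in the derived category. It is a bounded complex of
projective modules whose dual is $P_\bullet$, so $\EE^r(N')\simeq N$. Applying Proposition
\ref{key} first to $N'$ and then to $N$, we get
\[
\Supp G=\Car(N)=\Car(\EE^r(N'))\subset\Car(N')=\Car(\EE^r(N))\subset\Supp\Ext^r_R(G,R).
\]
By Lemma \ref{koszul}, every component of $\Supp G$ has codimension $r$.
\end{proof}

\begin{rem}
The argument also gives the finer statement \cite[2.8]{Ca15}: for arbitrary $N$, a component $V$
of $\Car(N)$ of codimension $r$ lies in $\Car(\EE^r(N))$. Note first that \eqref{additive} holds
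for $A_\Q$-modules, as one sees by taking induced and quotient lattices. The spectral sequence
of the isomorphism $P_\bullet\simeq P_\bullet^{\vee\vee}$ gives a finite filtration of $N$ whose
graded pieces are subquotients of the $\EE^i(\EE^i(N))$. By \ref{key}, the generic point of $V$
therefore lies in some $\Car(\EE^i(N))\subset\Supp\Ext^i_R(G,R)$, and $i=r$ by \ref{koszul}.
\end{rem}

\begin{empt}[Frobenius structures]\label{frobenius}
Let $\X$ be as in \ref{car}, and let $F$ be the $\sigma$-semilinear lifting of Frobenius with
$F^*t_i=t_i^{p^s}$. We recall the foundational facts that link $\Ddag$ to level $0$.
\begin{enumerate}[(a)]
\item For $m\leq m'$, the maps $\DQ{m}\to\DQ{m'}\to\Ddag$ are flat on both sides
\cite[3.5]{Be96}. A coherent $\DQ{m}$-module whose extension to $\Ddag$ is zero already has zero
extension to $\DQ{m'}$ for $m'\gg0$, since its finitely many generators vanish at a finite stage
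of the inductive limit.

\item The functor $F^*$ is an equivalence from coherent $\DQ{m}$-modules to coherent
$\DQ{m+s}$-modules \cite[4.1]{Be00}. A coherent $F$-$\Ddag$-module $\NN$ is the extension of a
canonical coherent $\DQ{0}$-module $\NN^{(0)}$, and the modules
$\NN^{(m)}:=\DQ{m}\otimes_{\DQ{0}}\NN^{(0)}$ satisfy $\NN^{(ns)}\simeq F^{n*}\NN^{(0)}$
\cite[4.5.4]{Be00}.

\item By definition $\Car(\NN)=\Car^{(0)}(\NN^{(0)})$, and $\NN$ is holonomic if
$\dim\Car(\NN)\leq d$. Let $\xi_i$ be the symbol of $\partial_i=\partial/\partial t_i$ at level
$0$, and $\xi_i^{(m)}$ that of $\partial_i^{p^m}/(p^m)!$ at level $m$. There is a canonical
homeomorphism $\Spec\gr\overline D^{(m)}\simeq T^*X$ over $X$, which matches $V(\xi_i^{(m)})$
with $V(\xi_i)$. When $s$ divides $m$, it matches $\Car^{(m)}(\NN^{(m)})$ with $\Car(\NN)$
\cite[5.2.2--5.2.7]{Be02}.

\item Virrion's criterion \cite[III.4.2]{Vi00}: $\NN$ is holonomic if and only if
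$\sExt^i_{\Ddag}(\NN,\Ddag)=0$ for all $i\neq d$.
\end{enumerate}
\end{empt}

\begin{coro}\label{holonomic}
Suppose $X$ is integral of dimension $d$, and let $\NN$ be a nonzero holonomic
$F$-$\Ddag$-module. Then $\Car(\NN)$ has pure codimension $d$ in $T^*X$.
\end{coro}

\begin{proof}
We may suppose $\X$ is as in \ref{car}. Put $D_m=\widehat D^{(m)}_\Q$ and
$N_m=\Gamma(\X,\NN^{(m)})$, and let $i\neq d$. By Theorem \ref{purity} it suffices to show that
$\EE^i(N_0)=0$. By \ref{frobenius}(d) and (a), for $m=ns$ large enough we have
\[
\Ext^i_{D_m}(N_m,D_m)=\EE^i(N_0)\otimes_{D_0}D_m=0.
\]
By \ref{frobenius}(b), $F^{n*}$ is an equivalence between the modules of finite type over $D_0$
and over $D_m$. Thus $F^{n*}D_0$ is projective, hence a direct summand of a free $D_m$-module of
finite rank, and $\EE^i(N_0)\simeq\Ext^i_{D_m}(N_m,F^{n*}D_0)=0$.
\end{proof}

\section{Lagrangianity in the log extendable case}

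\begin{ntn}\label{conormal}
Suppose $\X$ is integral and separated, with $\dim X=d$. Let $\ZZ$ be a strict normal crossing
divisor of $\X$ with components $\ZZ_1,\dots,\ZZ_r$, and let $\X^\#=(\X,\ZZ)$. For
$I\subset\{1,\dots,r\}$ put $Z_I=\bigcap_{i\in I}Z_i$, with $Z_\emptyset=X$, and let
$T^*_{Z_I}X$ be its conormal bundle. A closed subvariety of $T^*X$ is \emph{Lagrangian} if it has
pure dimension $d$ and the canonical form $\alpha=\sum\xi_i\,dt_i$ restricts to zero on a dense
open subset of it.

By the \emph{local situation} we mean that $\X$ is affine with coordinates $t_1,\dots,t_d$ and
$\ZZ_i=V(t_i)$ for $i\leq r$. It is reached near any point after discarding the components that
miss the point. There $T^*_{Z_I}X$ is defined by $t_i=0$ for $i\in I$ and $\xi_j=0$ for
$j\notin I$. So it has pure dimension $d$, the form $\alpha$ vanishes on it, and
\begin{equation}\label{equations}
\bigcup_I T^*_{Z_I}X=V(t_1\xi_1,\dots,t_r\xi_r,\xi_{r+1},\dots,\xi_d).
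\end{equation}
\end{ntn}

\begin{empt}[Log isocrystals]\label{log}
In the local situation, put $\theta_i=t_i\partial_i$ for $i\leq r$ and $\theta_i=\partial_i$ for
$i>r$. For $\un\in\N^d$, the operator
$\underline\partial_\#^{[\un]}=t_1^{n_1}\cdots t_r^{n_r}\,\underline\partial^{\un}/\un!$ is a
polynomial in the $\theta_i$ with rational coefficients. The ring $\D^{(m)}_{\X^\#}$ of
logarithmic operators of level $m$ is the free $\OO_\X$-module on the
$q_{\un}\,\underline\partial_\#^{[\un]}$, where $q_{\un}=\prod_i\lfloor n_i/p^m\rfloor!$
\cite[1.1]{Ca09}.

Let $\G$ be a convergent isocrystal on $\X^\#$, that is, a coherent
$\D^\dagger_{\X^\#,\Q}$-module which is locally projective of finite type over $\OO_{\X,\Q}$.
Let $\G({}^\dagger Z)$ be the associated isocrystal on $X\setminus Z$ overconvergent along $Z$.
We use two known facts.
\begin{enumerate}[(a)]
\item The twist $\G(\ZZ)$ is again a convergent isocrystal on $\X^\#$. In the local situation,
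convergence says that $\|\underline\partial_\#^{[\un]}e\|\,\eta^{|\un|}\to0$ as
$|\un|\to\infty$, for every global section $e$ and every $0<\eta<1$. Here $\|\cdot\|$ is any
Banach module norm on the global sections \cite[4.9, 4.15, 5.1]{Ca09}, \cite[1.1, 1.3]{CT12}.

\item If $\G$ has a Frobenius structure, the canonical map
$\Ddag\otimes_{\D^\dagger_{\X^\#,\Q}}\G(\ZZ)\to\G({}^\dagger Z)$ is an isomorphism
\cite[2.2.9]{CT12}, \cite[5.24]{Ca09}. We retain only that $\G({}^\dagger Z)$ is a coherent
$F$-$\Ddag$-module generated by $\G(\ZZ)$.
\end{enumerate}
\end{empt}

\begin{prop}\label{lagrangian}
Let $\G$ be a convergent isocrystal on $\X^\#$ with a Frobenius structure, and
$\E=\G({}^\dagger Z)$. Then
\begin{equation}\label{inclusion}
\Car(\E)\subset\bigcup_{I\subset\{1,\dots,r\}}T^*_{Z_I}X.
\end{equation}
Moreover $\E$ is holonomic and $\Car(\E)$ is Lagrangian.
\end{prop}

\begin{proof}
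We may work in the local situation. Put $O=\Gamma(\X,\OO_\X)$, and let $e_1,\dots,e_l$ generate
the $O_\Q$-module $H=\Gamma(\X,\G(\ZZ))$. For $m$ a multiple of $s$, put
$N_m=\Gamma(\X,\E^{(m)})$, so that $\Gamma(\X,\E)=\varinjlim N_m$.

1) Since $H$ is finitely presented, the map $H\to\Gamma(\X,\E)$ lifts to an $O_\Q$-linear map
$u\colon H\to N_m$ for some $m$. The maps $\theta_iu-u\theta_i$ are $O_\Q$-linear and vanish in
the limit, so they vanish once $m$ is increased. Then $u$ commutes with all the
$\underline\partial_\#^{[\un]}$. By \ref{log}(b), the quotient of $\E^{(m)}$ by the submodule
generated by the $u(e_j)$ has zero extension to $\Ddag$. By \ref{frobenius}(a), after increasing
$m$ again, the $u(e_j)$ generate $N_m$. We fix such an $m$.

2) Let $L\subset H$ be the $\Gamma(\X,\D^{(m)}_{\X^\#})$-submodule generated by the $e_j$. It is
spanned over $O$ by the elements $q_{\un}\,\underline\partial_\#^{[\un]}e_j$. Since
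$v_p(q_{\un})\geq|\un|/p^{m+1}-d$, these elements are bounded by \ref{log}(a). Hence
$L\subset\pi^{-c}\sum_jOe_j$ for some $c$, and $L$ is of finite type over the noetherian ring
$O$. By step 1, $M=\widehat D^{(m)}u(L)$ is a lattice of $N_m$, and $u(L)$ is stable under the
operators
\[
t_i^{p^m}\partial_i^{p^m}/(p^m)!\quad(i\leq r),\qquad\qquad\partial_i^{p^m}/(p^m)!\quad(i>r).
\]

3) Let $\overline M_0$ be the image of $u(L)$ in $\overline M$, and put
$\overline M_n=\overline D^{(m)}_n\,\overline M_0$. This is a good filtration, and
$\gr\overline M$ is generated by its part $\overline M_0$ of degree $0$. The operators displayed
above have order $p^m>0$ and preserve $\overline M_0$, so their symbols annihilate this part. As
$\gr\overline D^{(m)}$ is commutative, they annihilate all of $\gr\overline M$. These symbols are
$t_i^{p^m}\xi_i^{(m)}$ for $i\leq r$ and $\xi_i^{(m)}$ for $i>r$. By \ref{frobenius}(c) and
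\eqref{equations}, this proves \eqref{inclusion}.

4) The right-hand side of \eqref{inclusion} has dimension $d$, so $\E$ is holonomic. By Corollary
\ref{holonomic}, each irreducible component of $\Car(\E)$ has dimension $d$. It is therefore a
component of some $T^*_{Z_I}X$, and $\alpha$ vanishes on it.
\end{proof}

\end{document}
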